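\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\setenumerate{label={\upshape (\arabic*)}, nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\catmod}{\mathsf{mod}}
\DeclareMathOperator{\ke}{\mathsf{ke}}
\DeclareMathOperator{\torf}{\mathsf{torf}}
\DeclareMathOperator{\cm}{\mathsf{cm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
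\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\htt}{ht}
\newcommand{\Aone}{\mathrm{A}^1}
\newcommand{\catA}{\mathcal{A}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\catG}{\mathcal{G}}
\newcommand{\catX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\surj}{\twoheadrightarrow}

\begin{document}
\title{A short proof that KE-closed subcategories\\ are torsion-free classes in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian ring.
Kobayashi and Saito proved that if $\dim R\le 1$, then every subcategory of finitely generated $R$-modules closed under kernels and extensions is closed under submodules, and that the converse holds for homomorphic images of Cohen--Macaulay rings.
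We give a short, self-contained proof of this theorem.
The first implication needs only one pullback diagram and the basic properties of associated primes.
The same diagram also yields short proofs of two further results of Kobayashi and Saito: the reconstruction of such subcategories from depth in arbitrary dimension, and their classification over a two-dimensional normal local domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative noetherian ring.
Many classes of subcategories of the category $\catmod R$ of finitely generated $R$-modules can be described in terms of prime ideals.
Gabriel \cite{Gab} did this for Serre subcategories.
Takahashi \cite{Tak} did it for \emph{torsion-free classes}, the additive subcategories closed under submodules and extensions.
Several weaker closure conditions turn out to give nothing new.
In the presence of closure under extensions, closure under cokernels forces a subcategory to be Serre, by Stanley and Wang \cite{SW}, and closure under images forces it to be a torsion-free class, by Enomoto \cite{Eno}; see also \cite{IMST}.

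Closure under kernels behaves differently.
An additive subcategory closed under kernels and extensions is called \emph{KE-closed}.
Over a two-dimensional Cohen--Macaulay local ring, the maximal Cohen--Macaulay modules form a KE-closed subcategory which contains the ring but not its maximal ideal.
The main theorem of Kobayashi and Saito \cite{KS1} says that nothing of this kind happens in lower dimension.
Our purpose is to give an elementary proof of it.

\begin{thma}[{$=$ Theorems \ref{thm:dim1} and \ref{thm:converse}; \cite[Theorem A]{KS1}}]\label{thma:main}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item If $\dim R\le 1$, then the KE-closed subcategories of $\catmod R$ are exactly the torsion-free classes.
\item The converse of \textup{(1)} holds if $R$ is a homomorphic image of a Cohen--Macaulay ring.
\end{enumerate}
\end{thma}

The difficult part is (1).
The proof in \cite[Section 4]{KS1} uses the classification of torsion-free classes to isolate one associated prime, and then passes to a domain.
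It finds a finite birational extension of this domain inside the subcategory, as the center of an endomorphism ring.
Finally it descends along a chain of intermediate rings, applying the description of dominant resolving subcategories from \cite{Tak2} at every step.
A shorter argument by canonical duality is given in \cite[Corollary 5.4]{KS1}, but only for Cohen--Macaulay rings with a canonical module.
The sequel \cite{KS2} quotes (1) and develops the method of centers further.
We know of no other proof.

Our proof uses none of these tools and never changes the ring.
It rests on the following observation about a KE-closed subcategory $\catX$ (Lemma \ref{lem:key}):
\begin{center}
\emph{if $X$, $Y$ and a submodule $Y'\subseteq Y$ lie in $\catX$, then so does the kernel of every map $X\to Y/Y'$.}
\end{center}
The point is that $Y/Y'$ need not lie in $\catX$.
By noetherian induction, it suffices for (1) to treat the kernel of a surjection $M\to R/\pp$ with $M\in\catX$.
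When $\dim R\le1$, the module $R/\pp$ embeds either in $M$ or in $M/xM$ for an $M$-regular element $x$.
Since $xM\cong M$, the observation applies in both cases, and this is the whole proof.
The diagram behind the observation is the familiar one from the proof of Schanuel's lemma.
To our knowledge, what is new is its application to $M/xM$ in this problem.
For (2), which is already short in \cite{KS1}, we follow the original construction.

The observation is equally effective in higher dimension.
Write $\Aone(M)$ for the set of primes $\pp$ with $\depth M_\pp\le 1$.
For a subcategory $\catX$, write $\Ass\catX$ and $\Aone(\catX)$ for the unions of the sets $\Ass X$ and $\Aone(X)$ over $X\in\catX$.
We obtain a short proof of the reconstruction theorem of \cite[Section 5]{KS2}, which is the hardest step in the classification given there, in the following form.

\begin{thma}[{$=$ Theorem \ref{thm:reconstruction}}]\label{thma:reconstruction}
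Let $R$ be a commutative noetherian ring and $\catX$ a KE-closed subcategory of $\catmod R$.
A module $M\in\catmod R$ lies in $\catX$ if and only if $\Ass M\subseteq\Ass\catX$ and $\Aone(M)\subseteq\Aone(\catX)$.
\end{thma}

From it we deduce the two-dimensional classification \cite[Theorem B]{KS1}.
The normality assumed there is not needed; general two-dimensional local rings are also treated in \cite[Section 6]{KS2}.

\begin{thma}[{$=$ Corollary \ref{cor:dim2}}]\label{thma:dim2}
Over a two-dimensional noetherian local domain $R$, a KE-closed subcategory of $\catmod R$ which is not a torsion-free class equals the category $\cm R$ of maximal Cohen--Macaulay modules.
\end{thma}

The proof of Theorem \ref{thma:main} is complete at the end of Section \ref{s:main}.
Section \ref{s:higher} is needed only for Theorems \ref{thma:reconstruction} and \ref{thma:dim2}.
The only results used without proof are the textbook facts listed in Section \ref{s:pre}.

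\medskip
\noindent
{\bf Conventions.}
Rings are commutative and noetherian, and modules are finitely generated.
Subcategories are full and closed under isomorphisms.
An additive subcategory is one that contains $0$ and is closed under finite direct sums.
The residue field at a prime $\pp$ is $\kappa(\pp)$, and $\depth M_\pp$ means the depth over $R_\pp$.
The zero module has depth $\infty$.
Numbered references to \cite{KS1} follow its arXiv version.

\section{Preliminaries: subcategories, associated primes and depth}\label{s:pre}

In this section, we fix terminology and list the standard facts that we need.

\begin{dfn}
Let $\catX$ be an additive subcategory of an abelian category $\catA$.
Assume that $\catX$ is \emph{closed under extensions}: it contains the middle term of each short exact sequence whose end terms it contains.
\begin{enumerate}
\item $\catX$ is \emph{KE-closed} if it contains the kernel of every morphism between two of its objects.
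\item $\catX$ is a \emph{torsion-free class} if it contains every subobject of each of its objects.
\end{enumerate}
The collections of these subcategories are written $\ke\catA$ and $\torf\catA$, respectively.
\end{dfn}

A kernel is a subobject, so $\torf\catA\subseteq\ke\catA$.

The proof of Theorem \ref{thma:main}(1) uses only the first two items of the next fact.

\begin{fct}[{\cite[Section 6]{Mat}}]\label{fct:ass}
Let $M\in\catmod R$.
\begin{enumerate}
\item $\Ass M$ is a finite subset of $\Supp M$ containing all minimal elements of $\Supp M$. In particular, it is nonempty if $M\ne0$.
\item An ideal contained in no associated prime of $M$ contains a nonzerodivisor on $M$.
\item $\Ass N\subseteq\Ass M\subseteq\Ass N\cup\Ass(M/N)$ for each submodule $N$.
\item $M$ embeds in a direct sum $\bigoplus_{\pp\in\Ass M}M(\pp)$ of modules with $\Ass M(\pp)=\{\pp\}$.
\end{enumerate}
\end{fct}

Recall that $\depth M_\pp=\inf\{i\mid\Ext^i_{R_\pp}(\kappa(\pp),M_\pp)\ne0\}$.
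This number is zero exactly when $\pp\in\Ass M$.
It is also the maximal length of a regular sequence on $M_\pp$ in $\pp R_\pp$ when $M_\pp\neq0$, so it does not change when $M$ is viewed as a module over a ring surjecting onto $R$.

\begin{fct}[{\cite[Propositions 1.2.9 and 1.2.13]{BH}}]\label{fct:depth}
Let $R$ be local.
\begin{enumerate}
\item For an exact sequence $0\to A\to B\to C\to0$ in $\catmod R$, one has
\begin{gather*}
\depth A\ge\min\{\depth B,\depth C+1\},\qquad
\depth B\ge\min\{\depth A,\depth C\},\\
\depth C\ge\min\{\depth A-1,\depth B\}.
\end{gather*}
\item $\depth M\le\dim R/\pp$ for all $M\in\catmod R$ and $\pp\in\Ass M$. In particular, $\depth M\le\dim R$ if $M\ne0$.
\end{enumerate}
\end{fct}

\begin{fct}[{\cite[Theorems 2.1.2 and 2.1.3]{BH}}]\label{fct:cm}
The quotient of a Cohen--Macaulay ring by a regular sequence is Cohen--Macaulay, and all associated primes of a Cohen--Macaulay ring are minimal.
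\end{fct}

\section{Kernels of morphisms into quotients}\label{s:key}

In this section, we prove the lemma on which the paper rests.
It holds in any abelian category.

\begin{lem}\label{lem:key}
Let $\catX$ be a KE-closed subcategory of an abelian category.
Let $X,Y,Y'\in\catX$, where $Y'$ is a subobject of $Y$.
Then $\Ker f\in\catX$ for every morphism $f\colon X\to Y/Y'$.
\end{lem}

\begin{proof}
Pull back the projection $Y\to Y/Y'$ along $f$.
This gives a commutative diagram with exact rows:
\[
\begin{tikzcd}
0\arrow[r] & Y'\arrow[r]\arrow[d,equal] & P\arrow[r]\arrow[d,"g"']\arrow[rd,phantom,"\mathrm{PB}"] & X\arrow[r]\arrow[d,"f"] & 0\\
0\arrow[r] & Y'\arrow[r] & Y\arrow[r] & Y/Y'\arrow[r] & 0.
\end{tikzcd}
\]
The top row shows that $P\in\catX$.
Hence $\Ker g\in\catX$, and $\Ker g\cong\Ker f$ because the right square is a pullback.
\end{proof}

For modules, $P=\{(a,b)\in X\oplus Y\mid f(a)=b+Y'\}$ and $g(a,b)=b$, so that $\Ker g=\Ker f\oplus0$.

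\begin{ex}
Let $(R,\mm)$ be a one-dimensional local domain and $0\ne x\in\mm$.
Choose $y\in R$ representing a nonzero element of the socle of $R/xR$.
Take $X=Y=R$ and $Y'=xR$, and let $f$ send $1$ to the class of $y$.
Then $P\cong R^{2}$, and the proof produces the well-known exact sequence
\[
0\longrightarrow\mm\longrightarrow R^{2}\xrightarrow{\ (y\ \ x)\ }R .
\]
In the next section the same construction is applied to an arbitrary module in place of $R$.
\end{ex}

\section{Comparing KE-closed subcategories with torsion-free classes}\label{s:main}

In this section, we prove Theorem \ref{thma:main}: part (1) in \S\ref{ss:dim1} and part (2) in \S\ref{ss:converse}.

\subsection{The one-dimensional case}\label{ss:dim1}

\begin{thm}\label{thm:dim1}
If $\dim R\le1$, then $\ke(\catmod R)=\torf(\catmod R)$.
\end{thm}

\begin{proof}
Let $\catX$ be KE-closed, and suppose that some $X\in\catX$ has a submodule outside $\catX$.
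Let $N$ be maximal among such submodules of $X$.
Since $X/N\ne0$, there are a prime $\pp$ and a submodule $M$ with $N\subsetneq M\subseteq X$ and $M/N\cong R/\pp$.
Then $\pp\in\Supp M$, and $M\in\catX$ by the maximality of $N$.

We claim that $R/\pp$ embeds in $M/M'$ for some submodule $M'\subseteq M$ with $M'\in\catX$.
If $\pp\in\Ass M$, take $M'=0$.
Otherwise $\pp$ is not minimal in $\Supp M$, so it is a maximal ideal because $\dim R\le1$.
It is therefore contained in no associated prime of $M$, and it contains an $M$-regular element $x$.
Take $M'=xM$, which lies in $\catX$ as $xM\cong M$.
The module $M/xM$ surjects onto $M/N$, so $\pp\in\Supp(M/xM)$.
Any prime $\qq\subsetneq\pp$ in $\Supp M$ is a minimal prime of $R$, hence is associated to $M$, and hence does not contain $x$.
Thus $\pp$ is minimal in $\Supp(M/xM)$, and so $\pp\in\Ass(M/xM)$.
This proves the claim.

Now $N$ is the kernel of the composite $M\surj M/N\cong R/\pp\inj M/M'$.
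Lemma \ref{lem:key} gives $N\in\catX$, a contradiction.
\end{proof}

\subsection{The converse}\label{ss:converse}

The construction in this subsection is that of \cite[Lemma 4.16 and Corollary 4.17]{KS1}.
We include it to make the proof of Theorem \ref{thma:main} self-contained.
For $\pp\in\Spec R$, set
\[
\catD_\pp(R):=\{M\in\catmod R\mid\depth M_\pp\ge2\}.
\]

\begin{lem}\label{lem:D}
The subcategory $\catD_\pp(R)$ is KE-closed.
If $M\in\catD_\pp(R)$ and $M_\pp\ne0$, then $\pp M\notin\catD_\pp(R)$; in this case $\catD_\pp(R)$ is not a torsion-free class.
\end{lem}

\begin{proof}
We use the three inequalities of Fact \ref{fct:depth}(1) over $R_\pp$.
The second gives closure under extensions.
If $f\colon M\to N$ is a morphism in $\catD_\pp(R)$, then $\pp\notin\Ass N$, so $\depth(\Ima f)_\pp\ge1$, and the first gives $\Ker f\in\catD_\pp(R)$.
If both $M$ and $\pp M$ lie in $\catD_\pp(R)$, the third gives $\depth(M/\pp M)_\pp\ge1$.
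But $(M/\pp M)_\pp$ is a $\kappa(\pp)$-vector space, so it must vanish, and $M_\pp=0$ by Nakayama's lemma.
\end{proof}

\begin{thm}\label{thm:converse}
Let $R=S/J$ for a Cohen--Macaulay ring $S$.
If $\dim R\ge2$, then $\ke(\catmod R)\ne\torf(\catmod R)$.
\end{thm}

\begin{proof}
Choose primes $\qq\subsetneq\qq'\subsetneq\pp$ of $S$ containing $J$.
Let $T$ be the quotient of $S$ by a maximal $S$-regular sequence in $\qq$.
Then $\qq\in\Supp T$, and $\qq\subseteq\rr$ for some $\rr\in\Ass_S T$ by Fact \ref{fct:ass}(2).
By Fact \ref{fct:cm}, the ring $T$ is Cohen--Macaulay and $\rr$ is minimal in $\Supp T$.
Hence $\qq=\rr\in\Ass_S T$ and $\depth T_\pp=\dim T_\pp\ge2$.

Consider the $R$-module $M=(0:_TJ)$.
It contains a copy of $S/\qq$, so $M_\pp\ne0$.
It is the kernel of the map $T\to T^{n}$ given by generators of $J$, so $M\in\catD_\pp(S)$ by Lemma \ref{lem:D}.
Thus $M\in\catD_{\pp/J}(R)$, and the same lemma shows that $\catD_{\pp/J}(R)$ is KE-closed but not a torsion-free class.
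\end{proof}

This finishes the proof of Theorem \ref{thma:main}.
Some hypothesis on $R$ is necessary in Theorem \ref{thm:converse}: a two-dimensional local domain with $\ke(\catmod R)=\torf(\catmod R)$ is exhibited in \cite{KS2}, where the theorem is also extended to $(S_2)$-excellent rings.

\section{Recovering KE-closed subcategories from depth}\label{s:higher}

In this section, we apply Lemma \ref{lem:key} to rings of arbitrary dimension and prove Theorems \ref{thma:reconstruction} and \ref{thma:dim2}.

\subsection{The general case}

We need two lemmas.
For torsion-free classes the first is Takahashi's theorem \cite[Theorem 4.1]{Tak}.
The localization step in its proof appears in \cite[Section 3]{KS2}, and the socle step is a case of \cite[Lemma 2.4]{IMST}.

\begin{lem}\label{lem:embed}
Let $\catX$ be a KE-closed subcategory of $\catmod R$.
Every $M\in\catmod R$ with $\Ass M\subseteq\Ass\catX$ embeds in an object of $\catX$.
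\end{lem}

\begin{proof}
By Fact \ref{fct:ass}(4), we may assume that $\Ass M=\{\pp\}$.
Let $\catX_\pp\subseteq\catmod R_\pp$ consist of the modules isomorphic to $X_\pp$ for some $X\in\catX$.
The functors $\Hom$ and $\Ext^1$ commute with localization.
So every morphism or extension class between $X_\pp$ and $X'_\pp$ is a unit multiple of the localization of one between $X$ and $X'$.
A unit factor changes neither the kernel of a morphism nor the middle term of an extension.
Hence $\catX_\pp$ is KE-closed.

As $\pp\in\Ass\catX$, some $Y\in\catX_\pp$ has nonzero socle.
This socle lies in $\catX_\pp$, being the kernel of the map $Y\to Y^{n}$ given by generators of $\pp$.
It is a $\kappa(\pp)$-vector space, and $\kappa(\pp)$ is the kernel of one of its endomorphisms.
Thus $\catX_\pp$ contains $\kappa(\pp)$, and therefore every $R_\pp$-module of finite length.
In particular, $M_\pp\cong X_\pp$ for some $X\in\catX$.
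Clearing denominators gives $g\colon M\to X$ with $(\Ker g)_\pp=0$.
Since $\Ass(\Ker g)\subseteq\{\pp\}$, it follows that $\Ker g=0$.
\end{proof}

The second lemma is a variant of the induction in \cite[Proposition 3.1]{KS1}.

\begin{lem}\label{lem:G}
Let $\catX$ be a KE-closed subcategory of $\catmod R$.
Then
\[
\catG:=\{C\in\catmod R\mid \Ker f\in\catX\text{ for all }X\in\catX\text{ and }f\colon X\to C\}
\]
is a torsion-free class.
\end{lem}

\begin{proof}
Clearly $\catG$ contains $0$ and is closed under submodules.
Let $C'\subseteq C$ with $C',C/C'\in\catG$, and let $f\colon X\to C$ with $X\in\catX$.
Then $X':=\Ker(X\to C/C')$ lies in $\catX$, and hence so does $\Ker f=\Ker(X'\to C')$.
\end{proof}

\begin{thm}\label{thm:reconstruction}
Every KE-closed subcategory $\catX$ of $\catmod R$ satisfies
\[
\catX=\{M\in\catmod R\mid\Ass M\subseteq\Ass\catX\text{ and }\Aone(M)\subseteq\Aone(\catX)\}.
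\]
\end{thm}

\begin{proof}
Let $\catG$ be as in Lemma \ref{lem:G}.
We first show that $R/\pp\in\catG$ for each $\pp\in\Aone(\catX)$.
If $\pp\in\Ass\catX$, this holds because $\catX\subseteq\catG$.
Otherwise there is $Y'\in\catX$ with $\depth Y'_\pp=1$.
Then $\Ext^1_R(R/\pp,Y')_\pp\ne0$, so there is an exact sequence
\[
0\to Y'\to E\to R/\pp\to0
\]
which does not split after localization at $\pp$.
A copy of $\kappa(\pp)$ in $E_\pp$ would meet $Y'_\pp$ trivially, and so would split the localized sequence.
Hence $\pp\notin\Ass E$, and $\Ass E\subseteq\Ass Y'$ by Fact \ref{fct:ass}(3).
By Lemma \ref{lem:embed}, $E$ embeds in some $Y\in\catX$.
Now $R/\pp\cong E/Y'\subseteq Y/Y'$, and $Y/Y'\in\catG$ by Lemma \ref{lem:key}.
Thus $R/\pp\in\catG$.

The inclusion $\subseteq$ in the theorem is trivial.
Let $M$ belong to the right-hand side.
By Lemma \ref{lem:embed}, we may regard $M$ as a submodule of some $X\in\catX$.
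The third inequality of Fact \ref{fct:depth}(1) and the first paragraph give
\[
\Ass(X/M)\subseteq\Aone(M)\cup\Ass X\subseteq\Aone(\catX)\subseteq\Ass\catG .
\]
Applying Lemma \ref{lem:embed} to the torsion-free class $\catG$, we get $X/M\in\catG$.
Therefore $M=\Ker(X\to X/M)$ lies in $\catX$.
\end{proof}

\begin{cor}\label{cor:criterion}
A KE-closed subcategory $\catX$ of $\catmod R$ is a torsion-free class if and only if $\Supp X\subseteq\Aone(\catX)$ for all $X\in\catX$.
\end{cor}

\begin{proof}
Assume the condition, and let $N\subseteq X\in\catX$.
Then $\Ass N\subseteq\Ass X$ and $\Aone(N)\subseteq\Supp X\subseteq\Aone(\catX)$, so $N\in\catX$ by Theorem \ref{thm:reconstruction}.
Conversely, let $X\in\catX$ and $\pp\in\Supp X\setminus\Aone(\catX)$.
Then $\catX\subseteq\catD_\pp(R)$, so $\pp X\notin\catX$ by Lemma \ref{lem:D}.
\end{proof}

\subsection{The two-dimensional case}

For a two-dimensional local ring $R$, the category $\cm R$ consists of the modules of depth at least two, including the zero module.

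\begin{cor}\label{cor:dim2}
If $(R,\mm)$ is a two-dimensional local domain, then $\ke(\catmod R)=\torf(\catmod R)\cup\{\cm R\}$.
\end{cor}

\begin{proof}
The subcategory $\cm R=\catD_\mm(R)$ is KE-closed by Lemma \ref{lem:D}.
Let $\catX$ be KE-closed but not a torsion-free class.
By Corollary \ref{cor:criterion}, there are $X\in\catX$ and $\pp\in\Supp X\setminus\Aone(\catX)$.
Fact \ref{fct:depth}(2) gives $2\le\depth X_\pp\le\htt\pp$.
Hence $\pp=\mm$, and so $\catX\subseteq\cm R$.

By the same fact, every nonzero module in $\cm R$ has $(0)$ as its only associated prime.
In particular, $\Ass X=\{(0)\}$ and $\Supp X=\Spec R$.
All nonmaximal primes have height at most one, so $\Aone(X)=\Spec R\setminus\{\mm\}$.
Thus every $M\in\cm R$ satisfies $\Ass M\subseteq\Ass X$ and $\Aone(M)\subseteq\Aone(X)$, and Theorem \ref{thm:reconstruction} gives $M\in\catX$.
\end{proof}

\end{document}
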